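# Efficient estimation of the viscosities of the stochastic primitive equations from finitely many Fourier modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe the Fourier modes $|k|\le N$ of one path of the three-dimensional stochastic primitive equations on a fixed time interval. Cialenco, Hu and Lin gave estimators of the two viscosities with a central limit theorem at rate $N^2$, but these estimators also use the unobserved modes. We give an estimator that uses only the observed modes and is asymptotically normal at rate $N^{5/2}$, under a weaker assumption on the noise. For nondegenerate noise we prove local asymptotic normality of the partially observed nonlinear model, so both the rate and the covariance are optimal. The method also proves a conjecture of Cialenco and Glatt-Holtz for the periodic two-dimensional Navier–Stokes equations with regular initial data.

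## 1. The model and previous results

### 1.1 The model

Write points of $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ as $(x,z)$ and wave vectors as $k=(k',k_3)$. Let $H$ be the space of mean-zero fields $f\in L^2(\mathbb T^3;\mathbb R^2)$ that are even in $z$ and have divergence-free vertical average. Let $\mathcal P$ be the orthogonal projection onto $H$. The space $H^s\subset H$ has norm $\|f\|_s^2=\sum_k|k|^{2s}|\hat f_k|^2$, and $\|f\|=\|f\|_0$.

For $\theta=(\nu_h,\nu_z)\in(0,\infty)^2$ put
$$A_\theta=-\nu_h\Delta_h-\nu_z\partial_z^2,\qquad w(f)=-\int_0^z\nabla_h\cdot f\,dz',$$
$$B(f,g)=\mathcal P\big(f\cdot\nabla_hg+w(f)\partial_zg\big),\qquad F(f)=B(f,f)+f_0\mathcal Pf^\perp .$$

For $k\in(\mathbb Z^2\times\mathbb N_0)\setminus\{0\}$, let $\psi_k$ be the normalization of $\cos(k'\cdot x)\cos k_3z$ if $k'\ge0$ lexicographically, and of $\sin(k'\cdot x)\cos k_3z$ otherwise. If $k_3=0$, multiply $\psi_k$ by $k'^\perp/|k'|$ to get a *barotropic* mode. If $k_3>0$, multiply $\psi_k$ by the two vectors of an orthonormal basis of $\mathbb R^2$, which may depend on $k$. This gives an orthonormal basis $(e_j)$ of $H$, with wave vectors $k_j$, and
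$$A_\theta e_j=\lambda_je_j,\qquad \lambda_j=\theta\cdot a_j,\qquad a_j=(|k_j'|^2,\;k_{j,3}^2)^{\mathsf T}.$$

The stochastic primitive equations are
$$dV+(A_\theta V+F(V))\,dt=\Sigma\,dW:=\sum_j\sigma_je_j\,dW_j,\qquad V(0)=V_0.\tag{1}$$
The $W_j$ are independent Brownian motions, and $V_0$ is $\mathcal F_0$-measurable with a law that does not depend on $\theta$.

Let $P_K$ be the projection onto $|k|\le K$, and let $Q_K=1-P_K$. We observe $V^N=P_NV$ on a fixed interval $[0,T]$, and write $v_j=\langle V,e_j\rangle$. The $\sigma_j$ are determined by quadratic variations, so we regard them as known. We use the following hypotheses.

**(A)** $\gamma>5/2$, $\;0\le\sigma_j\le C|k_j|^{-\gamma}$, and $V_0\in H^s$ for every $s<s_*:=\gamma-\frac12$.

**(N$_r$)**, for $r\in\{1,2\}$. There is an index set $J$ on which $\sigma_j\ge c|k_j|^{-\gamma}$, with $c>0$. It contains all barotropic indices and exactly $r$ of the two indices belonging to each $k$ with $k_3>0$.

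Thus (N$_2$) says that the noise is nondegenerate, as for $\Sigma=\sigma_0(-\Delta)^{-\gamma/2}$.

These hypotheses cover the noise $\sigma_0\sum_{k\ne0}|k|^{-\gamma}c_k\phi_k\,dW_k$ of [3], where the $c_k$ are unit vectors. Since the velocity is real, we read this noise in the real basis. The vectors $(k',\pm k_3)$ give the same basis function, so the covariance at $k_3>0$ is $\sigma_0^2|k|^{-2\gamma}(cc^{\mathsf T}+\tilde c\tilde c^{\mathsf T})$ for two unit vectors $c,\tilde c$. After diagonalizing, (N$_1$) always holds, and (N$_2$) holds if $\sup_k|c\cdot\tilde c|<1$. The condition on $V_0$ in (A) is the one used in [3].

We also treat the planar case.

**(A′)** $\gamma>2$, $\;\sigma_j=\sigma_0|k_j|^{-\gamma}>0$ on barotropic modes and $\sigma_j=0$ otherwise. The field $V_0$ is independent of $z$ and lies in $H^s$ for every $s<s_*:=\gamma$.

Under (A′), equation (1) is the two-dimensional stochastic Navier–Stokes equation with viscosity $\nu_h$. In both cases $s_*>2$, and $\Sigma$ is Hilbert–Schmidt into $H^1$.

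### 1.2 Previous results

For linear equations, asymptotic normality and efficiency of spectral maximum likelihood estimators are due to Huebner and Rozovskii [6]; see Huebner [5] for several parameters. In a nonlinear equation the drift of $V^N$ depends on the unobserved modes. An *oracle* estimator uses $B(V,V)$, and hence those modes. A *Galerkin* estimator replaces it by $B(V^N,V^N)$.

* For the two-dimensional Navier–Stokes equations, Cialenco and Glatt-Holtz [2] proved asymptotic normality of the oracle estimator and consistency of the Galerkin estimator. They conjectured that the Galerkin estimator has the same limit law as the oracle.
* Pasemann and Stannat [8, Theorem 1.2] proved asymptotic normality of Galerkin estimators when the nonlinearity is of sufficiently low order. Their condition excludes transport nonlinearities. For Burgers' equation they obtain the rates $N^a$, $a<1$.
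* For (1), the best results I know are those of Cialenco, Hu and Lin [3]. Their Theorem 4.2 states asymptotic normality of oracle estimators at rate $N^2$ for $\gamma>4$. Their Theorem 4.1 gives consistency of Galerkin estimators for $\gamma>9/2$. Asymptotic normality of Galerkin estimators is left open in their Remark 6.6, which also records that the conjecture of [2] is open. They give no lower bound.

The $\nu_z$ part of [3, Theorem 4.2] has a gap. It uses the modes on a cone $|k'|^2=qk_3^2$, $q\in\mathbb Q$, and the proof of [3, Lemma 3.3] counts them as if every $k'\in\mathbb Z^2$ occurred. An integer $n$ has $O(n^\delta)$ representations as a sum of two squares, for every $\delta>0$. So the cone has only $O(N^{1+\delta})$ lattice points with $0<|k|\le N$, and it has none when $q=3$. We use no result of [3], and our rate improves on the one stated there.

## 2. New results

Let $J_N=\{j\in J:|k_j|\le N\}$, and define
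$$\chi_j^N=\int_0^Tv_j\,dv_j+\int_0^Tv_j\,\langle B(V^N,V^N),e_j\rangle\,dt,$$
$$\Gamma_N=\sum_{j\in J_N}\frac{a_ja_j^{\mathsf T}}{\sigma_j^2}\int_0^Tv_j^2\,dt,\qquad \hat\theta_N=-\Gamma_N^{-1}\sum_{j\in J_N}\frac{a_j}{\sigma_j^2}\,\chi_j^N .$$
Set $\hat\theta_N=0$ if $\Gamma_N$ is singular. This estimator is a function of $V^N$ alone, and it does not use the Coriolis parameter $f_0$. Define the positive definite matrix
$$I_r(\theta)=\frac{r\pi T}{5}\int_0^1\begin{pmatrix}(1-u^2)^2&u^2(1-u^2)\\u^2(1-u^2)&u^4\end{pmatrix}\frac{du}{\nu_h(1-u^2)+\nu_zu^2}.$$

**Theorem 1.** Assume (A) and (N$_r$). Then $N^{-5}\Gamma_N\to I_r(\theta)$ in probability, and
$$N^{5/2}(\hat\theta_N-\theta)\Rightarrow\mathcal N\big(0,I_r(\theta)^{-1}\big).$$

Compared with [3, Theorem 4.2], the rate rises from $N^2$ to $N^{5/2}$ for both viscosities, no unobserved mode is used, and $\gamma>4$ is relaxed to $\gamma>5/2$.

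The next theorem concerns the Galerkin estimator called $\nu_{h2}^N$ in [3] and $\check\nu_N$ in [2]. With $\sum'$ denoting the sum over barotropic modes with $|k_j|\le N$, it is
$$\check\nu_N=-\frac{\sum'|k_j|^{2+2\alpha}\chi_j^N}{\sum'|k_j|^{4+2\alpha}\int_0^Tv_j^2\,dt}.$$

**Theorem 2.** Assume either (A′), or (A) together with $V_0\in H^{\gamma-1/2}$ and $\sigma_j=\sigma_0|k_j|^{-\gamma}>0$ on barotropic modes. If $\beta:=\alpha-\gamma>-1$, then
$$N^2(\check\nu_N-\nu_h)\Rightarrow\mathcal N\Big(0,\frac{\nu_h(2+\beta)^2}{\pi T(1+\beta)}\Big).$$

This is the limit law of the oracle estimator. It answers the question of [3, Remark 6.6] for $\nu_{h2}^N$. It also proves the conjecture of [2] on the torus, with spherical cutoffs and initial data as in (A′), for their whole range of exponents. (Their $\gamma$ and $\alpha$ are half of ours.) We do not treat their Dirichlet case.

Let $\mathsf P_\theta^N$ be the law of $V^N$ on $C([0,T];P_NH)$. A likelihood ratio means the density of the absolutely continuous part.

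**Theorem 3 (optimality).** Consider either of two cases.

1. (A) and (N$_2$) hold. Put $\delta_N=N^{-5/2}$ and $I=I_2(\theta)$.
2. (A′) holds and the parameter is $\theta=\nu_h$. Put $\delta_N=N^{-2}$ and $I=\pi T/(4\nu_h)$, and let $\hat\theta_N$ be $\check\nu_N$ with $\alpha=\gamma$.

Let $\Xi_N=\delta_N^{-1}I(\hat\theta_N-\theta)$. Under $\mathsf P_\theta^N$ we have $\Xi_N\Rightarrow\mathcal N(0,I)$, and for every sequence $\zeta_N\to\zeta$,
$$\log\frac{d\mathsf P^N_{\theta+\delta_N\zeta_N}}{d\mathsf P^N_\theta}=\zeta\cdot\Xi_N-\tfrac12\zeta^{\mathsf T}I\zeta+o_P(1).\tag{2}$$
Consequently, let $\ell\ge0$ be continuous and symmetric with convex sublevel sets. Every sequence of estimators $\tilde\theta_N$ based on $V^N$ satisfies
$$\lim_{c\to\infty}\liminf_{N\to\infty}\sup_{|\zeta|\le c}\mathbb E_{\theta+\delta_N\zeta}\,\ell\big(\delta_N^{-1}(\tilde\theta_N-\theta)-\zeta\big)\ge\int\ell\,d\mathcal N(0,I^{-1}).\tag{3}$$
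For bounded $\ell$, the estimator $\hat\theta_N$ attains equality.

**Method.** As in [2], we split $V$ into a Gaussian part and a smoother remainder. Sobolev regularity alone bounds the truncation error in the numerator of $\hat\theta_N$ by $N^{4+\delta}$, whereas we need $o(N^{5/2})$. We gain the difference from three facts. The error lives mainly on a thin shell around $|k|=N$. The nonlinear part of the solution cannot concentrate on thin shells. The Gaussian modes on the two sides of the cutoff are independent.

For Theorem 3 we change the measure on the low modes and solve for the high modes. This device is borrowed from the ergodic theory of the stochastic Navier–Stokes equations; see [4].

## 3. Estimates on the solution

In Sections 3 and 4 we assume (A) or (A′). We write $s=s_*-\varepsilon$, where $\varepsilon>0$ is arbitrarily small and $s>2$. Thus
$$\gamma-s\le\tfrac12+\varepsilon.\tag{4}$$
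Constants $C$ are deterministic. The symbol $\lesssim$ allows an almost surely finite random constant that does not depend on time, on frequencies or on cutoffs. Norms $L^q_t$ are taken over $[0,T]$, and $\langle y\rangle=\max(1,|y|)$.

### 3.1 Bilinear estimates

Put
$$D(f,g)=B(f,g)+B(g,f),\qquad \rho(f)=\sup_{\|g\|_1\le1}\|D(f,g)\|.$$
The next lemma is a variant of standard anisotropic estimates; compare [9].

**Lemma 4.** Let $s>2$ and $0<\delta<1$.

(a) $\rho(f)\le C\|f\|_{W^{1,\infty}}$ and $\rho(f)\le C\|f\|_{2+\delta}$.

(b) $\|B(f,g)\|_{s-1}\le C\|f\|_s\|g\|_s$.

(c) Let $\omega$ be the Fourier multiplier $\min(|k|,M)^{s-1}$. Uniformly in $M\ge1$,
$$\|\omega B(f,f)\|\le C\|f\|_{2-\delta}\|\omega f\|_{1+\delta}.$$

*Proof.* The first bound in (a) follows from $\|w(f)\|_{L^\infty}\le C\|\nabla f\|_{L^\infty}$ and $\|w(g)\|_{L^2}\le C\|g\|_1$.

The function $w(f)$ is periodic and odd in $z$. Its Fourier coefficient at $l$ is $-l'\cdot\hat f_l/l_3$ if $l_3\ne0$, and is zero otherwise. Hence
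$$|\widehat{B(f,g)}_k|\le2\sum_{l+m=k}\frac{|l||m|}{\langle l_3\rangle}|\hat f_l||\hat g_m|.\tag{5}$$

Let $\mathsf a,\mathsf b$ be nonnegative sequences on $\mathbb Z^3\setminus\{0\}$, and put $\mathsf c_k=\sum_{l+m=k}\langle l_3\rangle^{-1}\mathsf a_l\mathsf b_m$. Young's inequality and Cauchy–Schwarz in the third coordinate give
$$\|\mathsf c_{k',\cdot}\|_{\ell^2}\le C\sum_{l'+m'=k'}\|\mathsf a_{l',\cdot}\|_{\ell^2}\|\mathsf b_{m',\cdot}\|_{\ell^2}.$$
The Sobolev product law on $\mathbb T^2$ then yields
$$\|\mathsf c\|_{\ell^2}\le C\,\||l|^{\beta_1}\mathsf a\|_{\ell^2}\,\||m|^{\beta_2}\mathsf b\|_{\ell^2}.$$
This holds if $\beta_1,\beta_2\ge0$ and $\beta_1+\beta_2>1$, or if $\beta_1,\beta_2>0$ and $\beta_1+\beta_2=1$.

For (a), take $\{\beta_1,\beta_2\}=\{0,1+\delta\}$. For (b), use $|l+m|^{s-1}\le C(|l|^{s-1}+|m|^{s-1})$ and take $\{0,s-1\}$. For (c), use $\omega(l+m)\le C(\omega(l)+\omega(m))$ and take $\{\delta,1-\delta\}$. ∎

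### 3.2 Regularity

We use the global existence theorem of Agresti, Hieber, Hussein and Saal [1, Section 3], in the special case of additive noise and zero temperature:

> If $V_0\in H^1$ almost surely and $\sum_j\sigma_j^2|k_j|^2<\infty$, then (1) has a unique adapted solution with paths in $C([0,T];H^1)\cap L^2(0,T;H^2)$.

Their Neumann problem on a layer becomes ours by even reflection. Rescaling $z$, $t$ and $V$ reduces both viscosities to $1$.

Write $V=U+R$ and $R=Z+Y$, where
$$U(t)=\int_0^te^{-(t-t')A_\theta}\Sigma\,dW,\qquad Z(t)=e^{-tA_\theta}V_0,\qquad Y(t)=-\int_0^te^{-(t-t')A_\theta}F(V)\,dt'.$$
The coordinates $u_j$ of $U$ are independent centered Ornstein–Uhlenbeck processes, and $\mathbb Eu_j(t)^2\le C|k_j|^{-2\gamma-2}$. Let $\Pi_n=P_n-P_{n-1}$.

**Lemma 5.** For every $s=s_*-\varepsilon>2$, the following hold almost surely.

(i) $U,V\in C_tH^s$, $\;Y,Z\in L_t^2H^{s+1}$, and $Z\in L^1_tH^{s+2}$.

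(ii) $\sup_t|u_j|\lesssim|k_j|^{-\gamma-1+\varepsilon}$ and $\sup_t\|\Pi_nU\|\lesssim n^{-s-1/2}$.

(iii) For all real $K\ge\frac12$, $\;\|\rho(Q_KV)\|_{L_t^\infty}\lesssim K^{2-s}$ and $\|\rho(Q_KV)\|_{L_t^2}\lesssim K^{1-s}$.

(iv) $\|\Pi_nY\|_{L^2_tH}\lesssim n^{-s-3/2}$.

Part (iv) gains a factor $n^{-1/2}$ over (i). It is the non-concentration property mentioned above.

*Proof.* It suffices to treat $\varepsilon<1$. Put $\delta=\varepsilon/2$.

(ii) If $\sigma_j\neq0$, then $\lambda_j^{1/2}\sigma_j^{-1}u_j(t/\lambda_j)$ is a standard Ornstein–Uhlenbeck process started at zero. Its suprema over unit intervals have uniformly bounded moments of each order. Therefore
$$\mathbb E\sup_{t\le T}|u_j|^q\le C_q|k_j|^{2-q(\gamma+1)}.$$
For large $q$, the sum $\sum_j(|k_j|^{\gamma+1-\varepsilon}\sup_t|u_j|)^q$ has finite mean. This gives the first bound. The second follows because a unit shell contains $O(n^2)$ modes, of which $O(n)$ are barotropic. Since $\varepsilon$ is arbitrary, we also get $U\in C_tH^s$ for all $s<s_*$.

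(i) Lemma 4(c), with $M=1$ and exponent $1/2$, gives $\|B(V,V)\|\le C\|V\|_1\|V\|_2$. So $\partial_tR+A_\theta R=-F(V)\in L^2_tH$, and the $H^1$ energy identity applies to $\omega R$. By Lemma 4(c),
$$\frac d{dt}\|\omega R\|_1^2+c\|\omega R\|_2^2\le C\big(1+\|V\|_{2-\delta}^2\big)\big(\|\omega R\|_{1+\delta}^2+\|U\|_{s+\delta}^2\big).$$
Interpolation and Young's inequality give
$$\frac d{dt}\|\omega R\|_1^2\le C\big(1+\|V\|_{2-\delta}^{2/(1-\delta)}\big)\big(\|\omega R\|_1^2+\|U\|_{s+\delta}^2\big).$$
The coefficient is integrable in time, because $\|V\|_{2-\delta}^{2/(1-\delta)}\le\|V\|_1^{2\delta/(1-\delta)}\|V\|_2^2$. Apply Gronwall's lemma and let $M\to\infty$. This gives $R\in L_t^\infty H^s$ for every $s<s_*$, and interpolation with $C_tH^1$ gives continuity.

By Lemma 4(b), $F(V)\in C_tH^{s-1}$. Young's inequality in time gives
$$\|\langle Y,e_j\rangle\|_{L_t^2}\le\lambda_j^{-1}\|\langle F(V),e_j\rangle\|_{L_t^2},\tag{6}$$
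so $Y\in L^2_tH^{s+1}$. The claims about $Z$ follow from $V_0\in H^{s+\delta}$ and the smoothing of the heat semigroup.

(iii) By Lemma 4(a),
$$\rho(Q_KV)\le CK^{2-s}\|V\|_{s+\delta},\qquad \rho(Q_KR)\le CK^{1-s}\|R\|_{s+1+\delta}.$$
By (i), it remains to bound $\rho(Q_KU)$ in $L_t^2$.

The Gaussian field $|\nabla|^{1+\delta}Q_KU(t)$ has pointwise variance at most $CK^{2(1+\delta-s_*)}$. For $q\delta>3$, Sobolev embedding and Gaussian moments give
$$\mathbb E\int_0^T\big(K^{s-1}\|Q_KU\|_{W^{1,\infty}}\big)^q\,dt\le C_qK^{-q\delta}.$$
For large $q$ this is summable over $K\in\{\frac12,1,\sqrt2,\sqrt3,\dots\}$, and these values give all the projections $Q_K$. Lemma 4(a) finishes the proof.

(iv) By (6), it suffices to show $\|\Pi_nF(V)\|_{L^2_tH}\lesssim n^{1/2-s}$ for $n\ge4$. The Coriolis term is $\lesssim n^{-s}$.

Split $V=P_{n/4}V+Q_{n/4}V$. The projection $\Pi_n$ annihilates $B(P_{n/4}V,P_{n/4}V)$. By (i) and (iii),
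$$\|B(Q_{n/4}V,Q_{n/4}V)\|_{L^2_tH}\lesssim n^{2-2s}\le n^{1/2-s}.$$
The mixed term is
$$\sum_L\Pi_nD\big((Q_{L/2}-Q_L)V,\;Q_{n/4}V\big),\qquad L\in\{n/4,n/8,\dots\},\ L\ge1.$$
In the term with index $L$, only the frequencies $n-1-L<|m|\le n+L$ of the second argument contribute. On these frequencies, $U$ has $L_t^\infty H^1$ norm $\lesssim L^{1/2}n^{1/2-s}$ by (ii), and $R$ has $L_t^2H^1$ norm $\lesssim n^{-s}$ by (i). Pair the first with the $L^2_t$ bound in (iii), and the second with the $L_t^\infty$ bound. The $L^2_tH$ norm of the mixed term is then
$$\lesssim\sum_L\big(L^{3/2-s}n^{1/2-s}+L^{2-s}n^{-s}\big)\lesssim n^{1/2-s}.\qquad∎$$

By Lemma 4(b) and the singular Gronwall lemma, two $C_tH^s$ paths that solve (1) with the same initial value and the same noise path coincide. This also gives uniqueness in law. Under (A′), the same Gronwall argument, applied to $V$ minus its vertical average, shows that $V$ is independent of $z$.

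### 3.3 A law of large numbers

**Lemma 6.** Let $d\in\{2,3\}$ and $\mu>-d$. Let $b_j$ be deterministic, with $|b_j|\le C|k_j|^{2\gamma+2+\mu}$. If $d=2$, suppose that $b_j$ vanishes off the barotropic modes. Then
$$\sum_{|k_j|\le N}b_j\Big(\int_0^Tv_j^2\,dt-\frac{T\sigma_j^2}{2\lambda_j}\Big)=o_P(N^{\mu+d}).$$

*Proof.* First replace $v_j$ by $u_j$. The summands are then independent, with means $O(|k_j|^{\mu-2})$ and variances $O(|k_j|^{2\mu})$. So their sum is $o_P(N^{\mu+d})$.

Taking expectations also gives $\sum_{|k_j|\le N}|b_j|\int_0^T u_j^2\,dt=O_P(N^{\mu+d})$. By Lemma 5(i) and (4),
$$\sum_{|k_j|\le N}|b_j|\int_0^T\langle R,e_j\rangle^2dt\lesssim N^{(2\gamma+\mu-2s)_+}=o(N^{\mu+d}).$$
Cauchy–Schwarz handles the cross term. ∎

## 4. The truncation error

**Proposition 7.** Let $Ge_j=g_je_j$, with deterministic $|g_j|\le C|k_j|^p$ and $p\ge2\gamma$. Put
$$E_N(G)=\int_0^T\big\langle GV^N,\;B(V,V)-B(V^N,V^N)\big\rangle\,dt.$$

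(a) $E_N(G)=o_P(N^{p-2\gamma+1/2})$.

(b) If $g_j$ vanishes off the barotropic modes and $V_0\in H^{\gamma-1/2}$, then $E_N(G)=o_P(N^{p-2\gamma})$.

*Proof.* In case (a), put $d=3$ and $\mathcal K=\mathbb Z^3\setminus\{0\}$. In case (b), put $d=2$ and $\mathcal K=\{k\ne0:k_3=0\}$. We must show that $E_N(G)=o_P(\kappa_N)$, where
$$\kappa_N=N^{p-2\gamma+d/2-1}.$$

Let $\Phi=\frac12(V+V^N)$. Then $B(V,V)-B(V^N,V^N)=D(\Phi,Q_NV)$. Hence $E_N(G)=\mathcal T(V,V)$, where
$$\mathcal T(f,g)=\int_0^T\langle GP_Nf,\;D(\Phi,Q_Ng)\rangle\,dt.$$
We expand both arguments as $U+Y+Z$ and leave $\Phi$ unchanged.

**Step 1: the term $\mathcal T(U,U)$.** In Fourier variables, its integrand is $\sum_{l\ne0}\hat\Phi_l\cdot X_l$, where
$$X_l=\sum_{k\in\mathcal K,\ |k|\le N<|k-l|}b_{k,l}\Big(\overline{\widehat{GU}_k},\,\hat U_{k-l}\Big).$$
Each $b_{k,l}:\mathbb C^2\times\mathbb C^2\to\mathbb C^2$ is a deterministic bilinear map. As in (5), its norm is at most
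$$2|l||k-l|\big(\langle l_3\rangle^{-1}+\langle k_3-l_3\rangle^{-1}\big).$$

The fields $P_NU$ and $Q_NU$ are independent. Conditionally on $Q_NU$, the summands of $X_l$ are centered. Two of them are conditionally independent unless their indices lie in the same set $\{(\pm k',\pm k_3)\}$, which has at most four elements. Moreover, for $|k|\le N<|k-l|$,
$$\mathbb E|\widehat{GU}_k|^2\le CN^{2p-2\gamma-2},\qquad |k-l|^2\,\mathbb E|\hat U_{k-l}|^2\le CN^{-2\gamma}.$$
Therefore, uniformly in time,
$$\mathbb E|X_l|^2\le CN^{2p-4\gamma-2}\,|l|^2\sum_{k\in\mathcal K,\ N-|l|<|k|\le N}\big(\langle l_3\rangle^{-2}+\langle k_3-l_3\rangle^{-2}\big).$$

Since $s>2$, for every fixed $l_3$ and every $y\ge0$ we have $\sum_{l':\,|l|>y}|l|^{2-2s}\le C\langle y\rangle^{4-2s}$. Summing over $l'$, then over $l_3$, then over $k$, we obtain
$$\mathbb E\sum_l|l|^{-2s}|X_l|^2\le CN^{2p-4\gamma-2}\sum_{k\in\mathcal K,\,|k|\le N}\langle N-|k|\rangle^{4-2s}\le C\kappa_N^2\,\frac1N\sum_{n=1}^Nn^{4-2s}=o(\kappa_N^2).$$
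By Cauchy–Schwarz,
$$|\mathcal T(U,U)|\le\sup_t\|V\|_s\int_0^T\Big(\sum_l|l|^{-2s}|X_l|^2\Big)^{1/2}dt=o_P(\kappa_N).$$
This last inequality is pathwise, so the dependence between $\Phi$ and $U$ plays no role.

**Step 2: localization to shells.** Write $\Phi=\sum_L\Phi_L$, with $L\in\{N,N/2,N/4,\dots\}$ and $L\ge1$. Here
$$\Phi_N=Q_{N/2}V-\tfrac12Q_NV,\qquad \Phi_L=(Q_{L/2}-Q_L)V\quad(L\le N/2).$$
By Lemma 5(iii),
$$\|\rho(\Phi_L)\|_{L_t^\infty}\lesssim L^{2-s},\qquad\|\rho(\Phi_L)\|_{L_t^2}\lesssim L^{1-s}.\tag{7}$$

Let $S_N$ be the identity. For $L\le N/2$, let $S_L$ be the projection onto $N-L<|k|\le N+L$, with the further restriction $|k_3|\le L$ when $d=2$. Each horizontal slice of this shell has $O(NL)$ lattice points. So for $L\le N/2$ the rank of $S_L$ is at most $CN^{d-1}L^2$.

Only $S_Lf$ and $S_Lg$ contribute to $\langle GP_Nf,D(\Phi_L,Q_Ng)\rangle$. Indeed, for $L\le N/2$ a contributing triple $k=l+m$ has $k\in\mathcal K$, $|k|\le N<|m|$ and $|l|\le L$. Thus
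$$|\langle GP_Nf,D(\Phi_L,Q_Ng)\rangle|\le CN^{p+1}\rho(\Phi_L)\,[f]_L\,[g]_L,\tag{8}$$
where
$$[f]_L=N^{-p}\|P_NS_Lf\|_p+N^{-1}\|Q_NS_Lf\|_1.$$

We have $[f]_L\le2N^{-q}\|f\|_q$ for $1\le q\le p$, and $[f]_L\le3\|S_Lf\|$ for $L\le N/2$. Also $s+2\le2\gamma\le p$. Lemma 5 therefore gives
$$\begin{aligned}
\|[U]_L\|_{L_t^\infty}&\lesssim L\,N^{d/2-\gamma-3/2+\varepsilon},&\qquad \|[Y]_L\|_{L_t^2}&\lesssim L^{1/2}N^{-s-3/2}\le N^{-s-1},\\
\|[Z]_L\|_{L_t^1}&\lesssim N^{-s-2},&\qquad \|[Z]_L\|_{L_t^2}&\lesssim N^{-s-1}.
\end{aligned}\tag{9}$$
For $L\le N/2$, the bound on $U$ uses part (ii) and the rank of $S_L$, and the bound on $Y$ uses part (iv). The remaining cases follow from part (i) and (4).

**Step 3: all other terms except $\mathcal T(Z,Z)$.** Integrate (8) in time and apply Hölder's inequality with (7) and (9). The resulting bounds hold for either order of $f$ and $g$.

| $(f,g)$ | exponents for $\rho(\Phi_L),[f]_L,[g]_L$ | bound at scale $L$ |
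|---|---|---|
| $(U,Y)$ | $2,\infty,2$ | $\kappa_NN^{\gamma-s-1+\varepsilon}L^{5/2-s}$ |
| $(U,Z)$ | $\infty,\infty,1$ | $\kappa_NN^{\gamma-s-3/2+\varepsilon}L^{3-s}$ |
| $(Y,Y)$, $(Y,Z)$ | $\infty,2,2$ | $N^{p-2s-3/2}L^{5/2-s}$ |

By (4), $L\le N$ and $\kappa_N\ge N^{p-2\gamma}$, each entry is at most $\kappa_NN^{-1/2+2\varepsilon}L^{5/2-s}$. The sum over $L$ is
$$\lesssim\kappa_N\,N^{-1/2+2\varepsilon+(5/2-s)_+}\log N.$$
Since $s_*>2$, the exponent is negative for small $\varepsilon$.

**Step 4: the term $\mathcal T(Z,Z)$.** We have $[Z]_L\le[Z]_N$, so (7) and (8) give
$$|\mathcal T(Z,Z)|\lesssim N^{p+1}\int_0^T[Z]_N^2\,dt.$$
By (9) and (4), this is $\lesssim N^{p-2\gamma+2\varepsilon}$, which suffices in case (a).

In case (b), $Z\in L^2_tH^{\gamma+1/2}$ and $1<\gamma+\frac12<p$. Dominated convergence in the Fourier sum gives $N^{2\gamma+1}\int_0^T[Z]_N^2\,dt\to0$. Hence $\mathcal T(Z,Z)=o(N^{p-2\gamma})$. ∎

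## 5. The central limit theorems

We use the martingale central limit theorem [7, Theorem 5.5.4] in the following form. Suppose that continuous vector local martingales start at zero, and that their brackets at time $T$ converge in probability to a deterministic matrix. Then their values at time $T$ converge in law to the centered Gaussian with that covariance.

**Proof of Theorem 1.** For $i=1,2$, let $G_ie_j=\sigma_j^{-2}a_{j,i}e_j$ if $j\in J$, and $G_ie_j=0$ otherwise. Substituting (1) into the definition of $\hat\theta_N$ gives, whenever $\Gamma_N$ is invertible,
$$\Gamma_N(\hat\theta_N-\theta)=-M_N+\big(E_N(G_i)+f_0\,\mathcal C_N(G_i)\big)_{i=1,2}.$$
Here
$$M_N=\sum_{j\in J_N}\frac{a_j}{\sigma_j}\int_0^Tv_j\,dW_j,\qquad \mathcal C_N(G)=\int_0^T\langle GV^N,V^\perp\rangle\,dt.$$
The bracket of $M_N$ is $\Gamma_N$.

Put $a(\xi)=(|\xi'|^2,\xi_3^2)^{\mathsf T}$. Lemma 6, with $d=3$ and $\mu=2$, and a Riemann sum give
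$$N^{-5}\Gamma_N\xrightarrow{P}\frac{rT}2\int_{|\xi|\le1,\ \xi_3>0}\frac{a(\xi)a(\xi)^{\mathsf T}}{\theta\cdot a(\xi)}\,d\xi=I_r(\theta).$$
Hence $N^{-5/2}M_N\Rightarrow\mathcal N(0,I_r(\theta))$. Proposition 7(a), with $p=2\gamma+2$, gives $E_N(G_i)=o_P(N^{5/2})$.

It remains to bound the Coriolis term. For a barotropic mode, $\langle V^\perp,e_j\rangle=0$. Otherwise $\langle V^\perp,e_j\rangle=\pm v_{j^*}$, where $j^*$ is the other index with the same wave vector.

Group the terms of $\mathcal C_N(G_i)$ by wave vector. The part that is quadratic in $U$ is a sum of $O(N^3)$ independent centered variables with bounded variances, so it is $O_P(N^{3/2})$. The rest is at most
$$CN^{2\gamma+1-2s}\int_0^T(\|U\|_s+\|V\|_s)\|R\|_{s+1}\,dt\lesssim N^{2+2\varepsilon}.$$
Consequently
$$N^{5/2}I_r(\theta)(\hat\theta_N-\theta)=-N^{-5/2}M_N+o_P(1),\tag{10}$$
which proves the theorem. ∎

**Proof of Theorem 2.** Let $g_j=|k_j|^{2+2\alpha}$ on barotropic modes and $g_j=0$ otherwise. The Coriolis term vanishes on barotropic modes, so
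$$\check\nu_N-\nu_h=\frac{-M_N'+E_N(G)}{\Gamma_N'},$$
where
$$M_N'=\sum\nolimits'g_j\sigma_j\int_0^Tv_j\,dW_j,\qquad\Gamma_N'=\sum\nolimits'g_j|k_j|^2\int_0^Tv_j^2\,dt.$$
Apply Lemma 6 with $d=2$, first with $\mu=2+2\beta$ and then with $\mu=2+4\beta>-2$. In probability,
$$\frac{\Gamma_N'}{N^{4+2\beta}}\to\frac{\pi T\sigma_0^2}{2\nu_h(2+\beta)},\qquad\frac{\langle M_N'\rangle_T}{N^{4+4\beta}}\to\frac{\pi T\sigma_0^4}{4\nu_h(1+\beta)}.$$
Both sets of hypotheses imply $V_0\in H^{\gamma-1/2}$. Proposition 7(b), with $p=2+2\alpha>2\gamma$, gives $E_N(G)=o_P(N^{2+2\beta})$. The martingale central limit theorem finishes the proof. ∎

## 6. Proof of Theorem 3

In case 2, replace $H$ by its subspace of $z$-independent fields and put $a_j=|k_j|^2$. In both cases $\|\Sigma^{-1}f\|\le C\|f\|_\gamma$. By (10) and the proof of Theorem 2,
$$\delta_N^2\Gamma_N\xrightarrow{P}I,\qquad\Xi_N=-\delta_NM_N+o_P(1),\qquad \Xi_N\Rightarrow\mathcal N(0,I).\tag{11}$$

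Let $V$ solve (1) with parameter $\theta$ under $\mathbb P$. Put $\theta_N=\theta+\delta_N\zeta_N$, so that $A_{\theta_N}=A_\theta+\delta_NA_{\zeta_N}$. We will alter only the unobserved modes of $V$, so that the result solves the $\theta_N$-equation after a change of measure.

**Step 1: correcting the unobserved modes.** Fix $\varepsilon<1/2$ with $s=s_*-\varepsilon>2$, and let $s'=s+\varepsilon/2$. Put
$$\tau_N=T\wedge\inf\{t:\|V(t)\|_{s'}\ge\log N\},\qquad V^\circ(t)=\mathbf 1_{t<\tau_N}V(t).$$
By Lemma 5(i), the event $\Omega_N=\{\tau_N=T\}$ has probability tending to $1$. Define
$$\Psi(\eta)=\delta_NA_{\zeta_N}V^\circ+F(V^\circ+\eta)-F(V^\circ),$$
and consider the equation
$$\eta(t)=-\int_0^te^{-(t-t')A_{\theta_N}}Q_N\Psi(\eta)(t')\,dt'.\tag{12}$$

Uniformly for large $N$,
$$\int_0^T\|e^{-tA_{\theta_N}}\|_{H^{s'-2}\to H^s}\,dt\le C,\qquad\int_0^T\|e^{-tA_{\theta_N}}Q_N\|_{H^{s-1}\to H^s}\,dt\le\frac CN.$$
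Indeed, the two integrands are bounded by $Ct^{-1+\varepsilon/4}$ and $Ct^{-1/2}e^{-cN^2t}$.

By Lemma 4(b), the right side of (12) has Lipschitz constant at most $CN^{-1}\log N$ on the unit ball of $C([0,T];Q_NH^s)$. At $\eta=0$ it has norm at most $C\delta_N\log N$. So for $N$ beyond a deterministic threshold, Picard iteration gives an adapted solution with
$$P_N\eta=0,\qquad\sup_t\|\eta\|_s\le C\delta_N\log N.\tag{13}$$

**Step 2: the change of measure.** Let $\xi=\Sigma^{-1}P_N\Psi(\eta)$. For each $N$, this is a bounded, adapted, finite-dimensional process. Adding (1) and (12) shows that, on $\Omega_N$, the path $V'=V+\eta$ satisfies
$$dV'+(A_{\theta_N}V'+F(V'))\,dt=\Sigma\,(dW+\xi\,dt),\qquad P_NV'=V^N.$$
Define
$$\mathcal E_N=\exp\Big(-\int_0^T\langle\xi,dW\rangle-\frac12\int_0^T\|\xi\|^2dt\Big).$$

By Girsanov's theorem, $W+\int_0^\cdot\xi\,dt$ is a cylindrical Wiener process under $\mathcal E_N\,d\mathbb P$, and the law of $V_0$ is unchanged. Consider the solution of the $\theta_N$-equation driven by this process. Under the new measure its first modes have law $\mathsf P_{\theta_N}^N$, and by pathwise uniqueness it equals $V'$ on $\Omega_N$. Hence, for every measurable set $\mathcal A$ of paths,
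$$\big|\mathsf P_{\theta_N}^N(\mathcal A)-\mathbb E[\mathcal E_N\mathbf 1_{\mathcal A}(V^N)]\big|\le\mathbb E[\mathcal E_N\mathbf 1_{\Omega_N^c}].\tag{14}$$

**Step 3: expansion of the density.** Write $\xi=\xi_1+\xi_2$, with $\xi_1=\delta_N\Sigma^{-1}A_{\zeta_N}P_NV^\circ$. By Lemma 4(b), (13) and (4),
$$\sup_t\|\xi_2\|\le CN^{\gamma-s+1}\delta_N(\log N)^2\le CN^{3/2+\varepsilon}\delta_N(\log N)^2.$$
This deterministic bound tends to zero, since $\delta_N\le N^{-2}$. On $\Omega_N$,
$$\int_0^T\langle\xi_1,dW\rangle=\delta_N\,\zeta_N\cdot M_N,\qquad\int_0^T\|\xi_1\|^2dt=\delta_N^2\,\zeta_N^{\mathsf T}\Gamma_N\zeta_N.$$
Put $\Lambda_N=\exp(\zeta\cdot\Xi_N-\frac12\zeta^{\mathsf T}I\zeta)$. This is a function of $V^N$, because $\hat\theta_N$ is. By (11),
$$\log\mathcal E_N=\log\Lambda_N+o_P(1).$$

**Step 4: the likelihood of the observed modes.** The nonnegative variables $\mathcal E_N$ have mean one and converge in law to a lognormal variable of mean one. They are therefore uniformly integrable, and the right side of (14) tends to zero.

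For each fixed $K$, bounded convergence gives $\mathbb E|\mathcal E_N\wedge K-\Lambda_N\wedge K|\to0$. By uniform integrability, we can choose $K_N\to\infty$ so slowly that $\mathbb E|\mathcal E_N-\Lambda_N\wedge K_N|\to0$. Then (14) gives
$$\big\|\mathsf P_{\theta_N}^N-(\Lambda_N\wedge K_N)\,\mathsf P_\theta^N\big\|_{\mathrm{TV}}\to0.$$
So the likelihood ratio differs from $\Lambda_N\wedge K_N$ by $o(1)$ in $L^1(\mathsf P_\theta^N)$. Since $\log\Lambda_N$ is tight, this proves (2).

The Hájek–Le Cam local asymptotic minimax theorem [10, Section 3.11] states that an expansion (2), with $\Xi_N\Rightarrow\mathcal N(0,I)$ and $I$ nonsingular, implies (3).

Finally, Le Cam's third lemma shows that, under $\mathsf P^N_{\theta+\delta_N\zeta_N}$,
$$\delta_N^{-1}(\hat\theta_N-\theta)-\zeta_N\Rightarrow\mathcal N(0,I^{-1})$$
for every convergent sequence $\zeta_N$. For bounded continuous $\ell$, the risk of $\hat\theta_N$ therefore converges to the right side of (3), uniformly on $|\zeta|\le c$. ∎

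**Remark (degenerate noise).** Theorem 1 allows degenerate noise, but a lower bound needs some nondegeneracy. Suppose that $f_0$ is known, and that $\sigma_j=0$ and $v_j(0)\ne0$ for some $j$. Then
$$(\theta\cdot a_j)\int_0^Tv_j^2\,dt=-\int_0^Tv_j\big(dv_j+\langle F(V),e_j\rangle\,dt\big)$$
holds exactly. Integration by parts gives $|\langle B(f,g),e_j\rangle|\le C_j\|f\|_1\|g\|$, and only frequencies above $N-|k_j|$ enter $\langle F(V)-F(V^N),e_j\rangle$. Replacing $V$ by $V^N$ therefore estimates $\theta\cdot a_j$ with error $\lesssim N^{1-2s}=o(N^{-3})$.
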